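# The ρ–σ problem for element orders of solvable groups: $\rho(n)=3n+\pi(n)+O(\sqrt n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho(n)$ be the largest number of primes dividing the order of a finite solvable group whose element orders have at most $n$ distinct prime divisors. Keller conjectured in 1995 that $\rho(n)=3n$ for $n\ge4$. The best previous bounds were $3n\le\rho(n)\le 4n-1+\pi(2n)$. We disprove the conjecture and show that $\rho(n)=3n+\pi(n)+O(\sqrt n)$. We also show that the conjectured bound $3n$ holds for groups all of whose prime divisors exceed $2n$.

## 1. Introduction

All groups are finite. Write $\varpi(G)$ for the set of primes dividing $|G|$, and put $\rho(G)=|\varpi(G)|$. Let $\sigma(G)$ be the largest number of distinct primes dividing the order of an element of $G$. Put
$$\rho(n)=\max\{\rho(G): G\text{ solvable},\ \sigma(G)=n\},\qquad K=\sup_n \rho(n)/n .$$
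As usual, $\pi(x)$ is the number of primes up to $x$.

The following is the analogue for element orders of Huppert's ρ–σ conjecture.

**Conjecture** (Keller [9, Conjecture 9]). $\rho(n)=3n$ for all $n\geq 4$.

### Previous results

The known values are $\rho(1)=2$, $\rho(2)=5$, $\rho(3)=8$ and $\rho(4)=12$, due to Higman [4], Zhang [13] and Keller [7, 8]. Zhang proved a quadratic upper bound. Keller [9] proved $\rho(n)\le(4+o(1))n$, and Yang [12] proved $K\le 17/3$. The bound $K\le5$ was stated in [1], with a gap in the proof that is discussed in [6].

The best bounds to date are those of Jabara and Keller [6]:
$$3n\le\rho(n)\le 4n-1+\pi(2n)\quad(n\ge4),\qquad K\le \tfrac{101}{22}.$$
They also prove that $\rho(G)\le4\sigma(G)-1$ if $G\neq1$ is solvable and all its prime divisors exceed $2\sigma(G)$. The leading coefficient $4$ is the same as in 1995.

### New results

**Theorem A.** The conjecture is false. We have $\rho(26)\ge79$, and $\rho(n)>3n$ for every $n\ge170$. For all sufficiently large $n$,
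$$\rho(n)\ge 3n+\pi(n-5).$$

**Theorem B.**

1. If $G$ is solvable and every prime divisor of $|G|$ exceeds $2\sigma(G)$, then $\rho(G)\le3\sigma(G)$.
2. For all $n\ge1$ we have $\rho(n)\le 3n+\pi(2n)$.
3. For all integers $n,k\ge1$ we have $\rho(n)\le 3n+\pi(n+k)+8n/k$. In particular, $\rho(n)\le 3n+\pi(n)+4\sqrt n+1$.

**Corollary C.** As $n\to\infty$,
$$\rho(n)=3n+\pi(n)+O\big(\sqrt{n/\log n}\,\big).$$
Thus $\rho(n)/n\to3$, while $\rho(n)-3n\sim n/\log n$. Moreover, $\frac{79}{26}\le K\le\frac{27}{7}$.

### Methods

Gruber, Keller, Lewis, Naughton and Strasser [3] realize any triangle-free 3-colourable graph by three layers of Frobenius actions. Huang, Keller, Kissinger, Plotnick, Roma and Yang [5, Lemma 3.5 and Theorem 3.6] graft an exceptional group such as $A_5$ onto this construction, using induced modules with prescribed fixed points.

Our construction is similar, with solvable exceptional pieces, one for each small prime. Prime graphs alone cannot give a counterexample: for solvable $G$, the complement of the prime graph is 3-colourable [3], so it has an independent set of size at least $\rho(G)/3$. We get past this by inducing characters in general position. Each of the resulting modules has fixed points for some elements of a given prime order, but no single such element has fixed points on many of them.

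For the upper bound we take two ideas from Keller [7, 9]: passing to a reduced subgroup, and creating fixed points by imposing linear conditions on Sylow subgroups of large rank. The new ingredients are a covering by three sets of primes (Section 4) and two lemmas that create *large* fixed spaces at small cost (Lemmas 6 and 7).

### Conventions

Suppose an abelian group $F$ acts linearly on a finite vector space $V$ whose characteristic does not divide $|F|$. Over the algebraic closure, $V$ is a direct sum of eigenspaces for $F$. We call the corresponding characters the *weights* of $F$ on $V$. We use two facts freely.

- For $U\le F$, the dimension of $C_V(U)$ is the number of weights that are trivial on $U$, counted with multiplicity.
- If the Sylow subgroups of $F$ are elementary abelian, the kernel of a weight has codimension at most $1$ in each of them.

Dimensions are over the prime field unless another field is named.

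## 2. The counterexamples

**Proposition 1.** Let $n,s\ge1$ satisfy
$$12\lceil n/13\rceil+2s\le n, \tag{1}$$
and let $t_1,\dots,t_s$ be distinct primes, each at most $n-5$. Then there is a solvable group $G$ with $\sigma(G)=n$ and $\rho(G)=3n+s$. Its prime divisors are the $t_i$ and $3n$ further primes, which may be taken arbitrarily large.

Theorem A follows. Condition (1) holds for $(n,s)=(26,1)$. Since $\lceil n/13\rceil\le (n+12)/13$, it also holds whenever $26s+144\le n$. This allows $s=1$ for $n\ge170$, and $s=\pi(n-5)$ for large $n$.

The rest of this section proves Proposition 1.

### 2.1. A graph on 39 vertices

Let $\Gamma$ be the graph on $\mathbb Z/13$ in which $x\sim y$ if $x-y\in\{\pm1,\pm5\}$. This is the Ramsey graph of Greenwood and Gleason [2]. It is connected. It is triangle-free, since no sum of two elements of $\{\pm1,\pm5\}$ lies in that set.

Its independence number $\alpha$ is at most $4$. Indeed, the cyclic gaps between five independent vertices would be at least $2$ and have sum $13$. In some order they would be $(2,2,2,2,5)$, $(2,2,2,3,4)$ or $(2,2,3,3,3)$. In each case, a gap or a sum of two consecutive gaps equals $5$.

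Let $\Delta$ be the graph on $\mathbb Z/13\times\{1,2,3\}$ in which $(x,i)\sim(y,j)$ if $x\sim y$ and $i\ne j$. It is triangle-free. We call the three sets $\mathbb Z/13\times\{i\}$ its *layers*.

**Lemma 2.** An independent set $I$ of $\Delta$ that meets at least two layers has at most $12$ elements.

*Proof.* We begin with a standard averaging argument. Let $J\neq\emptyset$ be independent in $\Gamma$, and let $N[J]$ consist of $J$ and its neighbours. If $Q$ is a maximum independent set of $\Gamma$, then $(Q\setminus N[J])\cup J$ is independent, so $|Q\cap N[J]|\ge|J|$. Summing over the 13 translates of $Q$ gives $\alpha|N[J]|\ge13|J|$. Hence $|N[J]|>3|J|$.

Now let $J$ be the set of $x$ such that $(x,i)\in I$ for at least two values of $i$. If $x\in J$ and $y\sim x$, then no $(y,j)$ lies in $I$. So $J$ is independent, and
$$|I|\le 3|J|+13-|N[J]|.$$
If $J\ne\emptyset$, this is less than $13$.

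If $J=\emptyset$ and $|I|\geq13$, then each $x$ occurs in $I$ in exactly one layer. Adjacent vertices of $\Gamma$ must occur in the same layer. Since $\Gamma$ is connected, $I$ is a layer, a contradiction. ∎

### 2.2. A directed graph

Take three $n$-element sets. Label each by the vertices of one layer of $\Delta$, using every label $\lfloor n/13\rfloor$ or $\lceil n/13\rceil$ times. Delete $2s$ elements from the first set and $s$ from the second. This gives disjoint sets $A,B,C$ with
$$|A|=n-2s,\qquad |B|=n-s,\qquad |C|=n.$$
Join two elements if their labels are adjacent in $\Delta$. Direct these edges from $A$ to $B$, from $A$ to $C$, and from $B$ to $C$.

By (1), $2s\le\lfloor n/13\rfloor$. So we can choose distinct $b_1,\dots,b_s\in B$ with label $(0,2)$. We can also choose $2s$ disjoint pairs $C_i',C_i''\subset C$, for $1\le i\le s$, whose elements have label $(0,3)$ or $(2,3)$. Put $C_i=C_i'\cup C_i''$. There is no arrow from $b_i$ to $C_i$.

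For each $i$, add four vertices $t_i,u_i,w_i,z_i$ and the arrows
$$t_i\to u_i\to w_i,\qquad z_i\to w_i,\qquad t_i\to b_i,\qquad z_i\to b_i,$$
$$t_i\to c\ \ (c\in C_i'),\qquad u_i\to c\ \ (c\in C_i''),\qquad z_i\to c\ \ (c\in C_i).$$
Call all the arrows so far *strong*. Finally, add a *weak* arrow from $w_i$ to each $c\in C\setminus C_i$. The resulting directed graph is acyclic and has $3n+s$ vertices. It has the following property.

> (∗) No directed path joins two distinct in-neighbours of a vertex.

This is clear for vertices outside $C$. Let $c\in C$. Its in-neighbours in $A\cup B$ are pairwise nonadjacent, because $\Delta$ is triangle-free. Its in-neighbours among $t_i,u_i,w_i,z_i$ form one of the sets $\{t_i,z_i\}$, $\{u_i,z_i\}$, $\{w_i\}$. In the first two cases, $b_i$ is not an in-neighbour of $c$. Finally, the only directed paths of length greater than one that avoid $C$ are the paths $t_i\to u_i\to w_i$. This proves (∗).

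### 2.3. The group

We identify each vertex $v$ with a prime and construct an elementary abelian $v$-group $V_v$. The vertex $t_i$ is the given prime $t_i$. Assign further distinct primes to the $z_i$ and to the vertices of $A$. Start with the direct product of the cyclic groups of all these prime orders.

We adjoin the remaining vertices one at a time: first $B$ and the $u_i$, then the $w_i$, then $C$. At each stage, $V_p$ normalizes $V_q$ if there is a directed path from $p$ to $q$. If there is no path in either direction, $V_p$ and $V_q$ commute.

Let $H$ be the group constructed so far, and let $v$ be the next vertex. Let $D$ be its set of in-neighbours, and let $D^*$ be the set of vertices other than $v$ that have a directed path to $v$. The factors $V_p$ of $H$ with $p\notin D^*$ generate a normal Hall subgroup. Thus $H^*=\prod_{p\in D^*}V_p$ is a quotient of $H$. By (∗), each $V_p$ with $p\in D$ is normal in $H^*$, and $L=\prod_{p\in D}V_p$ is abelian.

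By Dirichlet's theorem, choose a large prime $v\equiv1\pmod{|H|}$. Choose a homomorphism $\lambda_v:L\to\mathbb F_v^\times$ that is nontrivial on every $V_p$ with $p\in D$. Put
$$V_v=\operatorname{Ind}_L^{H^*}\lambda_v,$$
and replace $H$ by $V_v\rtimes H$. The weights of $L$ on $V_v$ are the conjugates of $\lambda_v$. Hence, for $p\in D$ and $x\in V_p$,
$$C_{V_v}(x)\ne0\iff\lambda_v(x^h)=1\text{ for some }h\in H^*. \tag{2}$$

For $v\in B$ and for $v=u_i$ we have $L=H^*$, so $V_v$ has prime order. For $v=w_i$, the group $H^*$ has order $m_i=t_iu_iz_i$, and $\dim V_{w_i}=t_i$.

We make two of these choices more carefully. First, we take $w_i>(1+nm_i)^{t_i}$. Then there are linear forms $f_{i,c}$ on $V_{w_i}$, for $c\in C\setminus C_i$, with the following property.

> (∗∗) Take at most $t_i$ of these forms, with distinct indices $c$, and replace each by any of its conjugates under the acting group. The resulting forms are linearly independent.

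To see this, choose the forms successively. It suffices that each new form avoid every subspace spanned by at most $t_i-1$ conjugates of earlier forms. There are fewer than $w_i$ such subspaces, all proper, so they do not cover the dual space.

Second, for $c\in C\setminus C_i$, we choose the restriction of $\lambda_c$ to $V_{w_i}$ to have kernel $\ker f_{i,c}$.

Let $G$ be the final group. It is solvable and $\rho(G)=3n+s$. The subgroup $N=\prod_{c\in C}V_c$ is abelian and normal, so $\sigma(G)\ge n$.

### 2.4. Element orders

Let $g\in G$, and let $I$ be the set of primes dividing its order. We must show that $|I|\le n$.

**(a)** *No strong arrow joins two members of $I$.*

If $p\to q$ is strong, then $V_p$ has prime order. By (2), it acts fixed-point-freely on $V_q$. So the Hall subgroup $V_pV_q$ has no element of order $pq$. By Hall's theorem, neither does $G$.

**(b)** *If $w_i\in I$, then $|I\cap(C\setminus C_i)|\le t_i-1$.*

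The image of $V_{w_i}$ is a normal Sylow subgroup of $G/N$. So a power of $g$ of order $w_i$ lies in $xN$ for some $1\neq x\in V_{w_i}$. Let $c\in I\cap(C\setminus C_i)$. A power of $g$ of order $c$ lies in $V_c$, and it is centralized by $x$ because $N$ is abelian. By (2), some conjugate of $f_{i,c}$ vanishes at $x$. By (∗∗), this happens for at most $t_i-1$ values of $c$.

By (a), $I$ contains at most two of $t_i,u_i,w_i,z_i$ for each $i$. Put $I_0=I\cap(A\cup B\cup C)$. There are four cases.

*Case 1: $I_0$ meets at least two of $A,B,C$.* By (a) and Lemma 2, at most 12 labels occur in $I_0$. So $|I|\le12\lceil n/13\rceil+2s\le n$.

*Case 2: $I_0\subseteq A$.* Then $|I|\le(n-2s)+2s=n$.

*Case 3: $I_0\subseteq B$.* Ignoring directions, the vertices $t_i,u_i,w_i,z_i,b_i$ form a 5-cycle of strong arrows. So $I$ contains at most two of them. There are $n-2s$ other vertices in $B$, and hence $|I|\le n$.

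*Case 4: $I_0\subseteq C$.* Let $j$ be the number of members of $I$ among all the $t_i,u_i,z_i$. Let $l$ be the number among the $w_i$, and put $r=|C\setminus I|$.

If $I$ contains one of $t_i,u_i,z_i$, it omits at least two members of $C_i$. If it contains two of them, one is $z_i$, and it omits all four members of $C_i$. Thus $r\ge2j$.

We claim that also $r\ge2l$. Suppose $l>0$, and let $t$ be the least $t_i$ with $w_i\in I$. By (b),
$$r\ge(n-4)-(t-1)=n-3-t.$$
The interval $[t,n-5]$ contains at least $l$ primes. If $t$ is odd, then $t+2(l-1)\le n-5$, so $r\ge2l$. If $t=2$, then $r\ge n-5\ge2s\ge2l$ by (1).

It follows that $r\ge j+l$, and so $|I|=n-r+j+l\le n$.

This proves Proposition 1 and Theorem A. ∎

**Remark.** Taking $n=26$, $s=1$ and $t_1=3$ gives a counterexample of odd order. Taking $s=1$, $t_1$ large and $n=t_1+5$ gives counterexamples whose least prime divisor is $\sigma(G)-5$. So the threshold in Theorem B(1) has the right order of magnitude.

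## 3. Reduced groups

Call $G$ *reduced* if its prime divisors can be listed as $p_1,\dots,p_m$, with elementary abelian Sylow subgroups $V_{p_1},\dots,V_{p_m}$, so that:

- $V_{p_i}$ normalizes $V_{p_j}$ whenever $i<j$;
- $V_{p_1}\cdots V_{p_{j-1}}$ acts irreducibly on $V_{p_j}$ for each $j$.

These are Keller's σ-reduced groups, and the next lemma is his [7, 9].

**Lemma 3.** Every solvable group $G$ has a reduced subgroup with the same prime divisors.

*Proof.* Assume $G\ne1$. Choose $N\trianglelefteq G$ minimal subject to $\varpi(G/N)\ne\varpi(G)$. Considering a chief factor $N/N_0$ shows that $\varpi(G/N)=\varpi(G)\setminus\{q\}$ for a single prime $q$.

Let $Q\in\operatorname{Syl}_q(N)$. Since $G=N\,N_G(Q)$, a Hall $q'$-subgroup of $N_G(Q)$ has prime set $\varpi(G)\setminus\{q\}$. By induction, it contains a reduced subgroup $H$ with this prime set. Let $V_q$ be a minimal nontrivial $H$-invariant subgroup of $Q$. Then $HV_q$ is as required. ∎

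Fix a reduced group $G$. Write $p\prec q$, and call $p$ a *predecessor* of $q$, if $p$ comes before $q$ in the list and $[V_p,V_q]\ne1$. Put $H_q=\prod_{p\prec q}V_p$.

**Lemma 4.** The group $H_q$ acts faithfully and irreducibly on $V_q$, and $\prec$ is a strict partial order.

*Proof.* A reduced group has a chief series with factors of orders $|V_p|$. By the Jordan–Hölder theorem, each normal subgroup is a Hall subgroup, and hence a product of some of the $V_p$.

Let $q=p_j$. Apply this to the reduced group $V_{p_1}\cdots V_{p_{j-1}}$ and the kernel of its action on $V_q$. It shows that $H_q$ is a complement to the kernel, which proves the first assertion.

Suppose $p\prec d\prec q$ but $p\not\prec q$. Then this kernel contains $V_p$, and hence the nontrivial subgroup $[V_p,V_d]$ of $V_d$. This contradicts the faithfulness of $H_q$. ∎

If $p$ and $q$ are incomparable, then $V_p$ and $V_q$ commute. If $d$ is maximal among the predecessors of $q$, then $V_d\trianglelefteq H_q$.

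The *height* of $q$ is the largest number of terms in a chain ending at $q$. In a longest such chain, the $i$th term has height $i$. Let $L_i$ be the set of primes of height $i$, and put $L_{\ge i}=\bigcup_{j\ge i}L_j$. Each $L_i$ is an antichain. By Lemma 4, $|V_a|=a$ for $a\in L_1$.

Write $p\ll q$ if $p\prec d\prec q$ for some $d$. Define
$$R(q)=\begin{cases}\{a\in L_1:a\prec q\}&\text{if }q\in L_2,\\ \{a\in L_1:a\ll q\}&\text{if }q\in L_{\ge3}.\end{cases}$$
These sets are nonempty. If $b\in L_2$ and $b\prec q$, then $R(b)\subseteq R(q)$.

For $c\in L_3$, let $E_c$ be the finite field $\operatorname{End}_{H_c}(V_c)$.

**Lemma 5.** Let $c\in L_3$. Then
$$\dim_{E_c}V_c\ge\prod_{a\in R(c)}a.$$
If $a\in L_1\setminus R(c)$, then $V_a$ acts on $V_c$ by scalars from $E_c$.

*Proof.* Write $H_c=A_2\rtimes A_1$, where $A_i$ is the product of the factors of height $i$. Then $A_2$ is abelian and $A_1$ is cyclic of squarefree order. Let $\lambda$ be a weight of $A_2$ on the $E_c$-space $V_c$.

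Let $a\in R(c)$, say $a\prec b\prec c$. Then $b\in L_2$ and $V_b\trianglelefteq H_c$. By Lemma 4, $C_{V_c}(V_b)=0$, so $\lambda$ is nontrivial on $V_b$. Since $H_b$ is abelian and irreducible on $V_b$, we have $[V_b,V_a]=V_b$. So $V_a$ does not fix $\lambda$. The length of the $A_1$-orbit of $\lambda$ is therefore divisible by every $a\in R(c)$. This gives the bound.

Now let $a\in L_1\setminus R(c)$. If $a\not\prec c$, then $V_a$ acts trivially. Otherwise $a$ is incomparable with every other predecessor of $c$, so $V_a\le Z(H_c)$. ∎

Call $c\in L_3$ *light* if $|R(c)|=1$, and *heavy* otherwise. Put
$$S=\bigcup_{c\text{ light}}R(c)\subseteq L_1.$$

**Lemma 6.** Let $M$ be a positive integer such that all primes in $\varpi(G)$ are at least $M$. Let $d\in L_4$ with $R(d)\not\subseteq S$. Then there are a subspace $W\le V_d$ with $\dim W\ge M$ and subspaces $U_c\le V_c$, for $c\in L_3$, such that:

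- every $U_c$ centralizes $W$;
- for light $c$, $U_c$ is an $E_c$-subspace of $E_c$-codimension at most $1$;
- for heavy $c$, $U_c$ has codimension at most $M$.

*Proof.* Let $F$ be the product of the $V_p$ over the maximal predecessors $p$ of $d$. It is an abelian normal subgroup of $H_d$. It contains $V_c$ for every $c\in L_3$ with $c\prec d$.

Choose $a\in R(d)\setminus S$. Then $a\prec p$ for some maximal predecessor $p$ of $d$, so $[F,V_a]\ne1$. Since $F$ is faithful on $V_d$, some weight $\lambda$ of $F$ on $V_d$ is nontrivial on $[F,V_a]$. Its $V_a$-orbit has length $a\ge M$. Let $U$ be the intersection of the kernels of $M$ members of this orbit, and put $W=C_{V_d}(U)$. Then $\dim W\ge M$.

If $c\not\prec d$, take $U_c=V_c$. If $c\prec d$ is heavy, take $U_c=U\cap V_c$.

Suppose $c\prec d$ is light. Every $\mathbb F_c$-linear form on $V_c$ is the trace of an $E_c$-linear form. So $V_c\cap\ker\lambda$ contains an $E_c$-subspace $U_c$ of $E_c$-codimension at most $1$. Since $a\notin S$, we have $a\notin R(c)$. By Lemma 5, $U_c$ is $V_a$-invariant. It therefore lies in the kernel of every $V_a$-conjugate of $\lambda$, and so $U_c\le U$. ∎

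**Lemma 7.** Suppose $c\ll e$. Let $T\le H_e$ be abelian, with Sylow subgroups $T_q\le V_q$, and suppose $T_c\ne1$. Then there is $U\le T$ such that:

- $\dim C_{V_e}(U)\ge c$;
- $U\cap T_c$ has codimension at most $2$ in $T_c$;
- $U\cap T_q$ has codimension at most $1$ in $T_q$ for every $q\ne c$.

*Proof.* Choose a maximal predecessor $d$ of $e$ with $c\prec d$. Then $V_d\trianglelefteq H_e$. By Lemma 4, $[V_d,T_c]\ne1$ and $V_d$ is faithful on $V_e$. So some weight $\theta$ of $V_d$ on $V_e$ is not fixed by $T_c$. Its stabilizer $T_0$ in $T$ has index divisible by $c$.

Work over the algebraic closure. Choose an eigenvector $v$ for $T_0$ in the $\theta$-eigenspace, with character $\nu$. The translates of $v$ by coset representatives of $T_0$ in $T$ lie in distinct eigenspaces of $V_d$. They therefore span a copy of $\operatorname{Ind}_{T_0}^T\nu$. Hence every extension of $\nu$ to $T$ is a weight of $T$ on $V_e$.

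Let $\mu$ be one such extension, and let $\psi$ be a character of $T/T_0$ of order $c$. The $c$ distinct weights $\mu\psi^j$ are all trivial on $U=\ker\mu\cap\ker\psi$. This subgroup has the required properties. ∎

## 4. Three sets of primes

We keep the notation of Section 3. For $i=2,3,4$, put
$$P_i=\{q\in L_i:R(q)\subseteq S\}.$$
Define
$$X_1=(L_1\setminus S)\cup P_2,\qquad X_2=(L_2\setminus P_2)\cup P_3\cup P_4,\qquad X_3=L_{\ge3}\setminus P_4 .$$
These sets miss $S$, cover $P_3$ twice, and cover every other prime once. Every light prime lies in $P_3$, so $|P_3|\ge|S|$. Therefore
$$\rho(G)\le|X_1|+|X_2|+|X_3|. \tag{3}$$
We bound each term by constructing abelian subgroups. An abelian subgroup of $G$ has at most $\sigma(G)$ prime divisors.

**Lemma 8.** If $\sigma(G)\le n$ and all primes in $\varpi(G)$ exceed $n$, then $|X_1|\le n$ and $|X_2|\le n$.

*Proof.* All predecessors of members of $P_2$ lie in $S$. So $X_1$ is an antichain, $\prod_{p\in X_1}V_p$ is abelian, and $|X_1|\le n$.

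Suppose $Y\subseteq X_2$ has $n+1$ elements, and put $Y_i=Y\cap L_i$. Each $b\in Y_2$ is incomparable with each $q\in Y_3\cup Y_4$, since $b\prec q$ would give $R(b)\subseteq R(q)\subseteq S$.

Let $T=\prod_{c\in Y_3}V_c$. For each $d\in Y_4$, choose a weight of $T$ on $V_d$. Let $U\le T$ be the intersection of their kernels. Then $C_{V_d}(U)\ne0$ for every $d\in Y_4$.

If $c\in Y_3$, then $|Y_4|\le n<\dim V_c$ by Lemma 5, so $U\cap V_c\ne1$. Thus
$$\prod_{b\in Y_2}V_b\times U\times\prod_{d\in Y_4}C_{V_d}(U)$$
is an abelian subgroup with $n+1$ prime divisors, a contradiction. ∎

A *sponsor* of $e\in L_{\ge5}$ is a prime $c\in L_3\cup L_{\ge5}$ with $c\ll e$. Every such $e$ has a sponsor, namely the third term of a longest chain ending at $e$. A *$k$-assignment* is a choice of one sponsor for each $e\in L_{\ge5}$ in which no prime is chosen more than $k$ times.

**Proposition 9.** Let $n,k\ge1$. Let $G$ be reduced with $\sigma(G)\le n$, and suppose that all its prime divisors exceed $n+k$. If $k=n$, or if a $k$-assignment exists, then $\rho(G)\le3n$.

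*Proof.* By (3) and Lemma 8, it suffices to show that $|X_3|\le n$. Suppose not. List $X_3$ in order of nondecreasing height, and let $Y$ consist of its first $n+1$ members.

Sponsors lie in $X_3$ and have smaller height than the primes they sponsor. So all sponsors of members of $Y$ lie in $Y$. Choose a sponsor for each $e\in Y\cap L_{\ge5}$ so that no prime is chosen more than $k$ times. When $k=n$, any choice will do.

Put $M=n+k+1$. We construct pairwise commuting nontrivial subgroups $T_q\le V_q$ for all $q\in Y$.

*Heights 3 and 4.* Let $j=|Y\cap L_4|$. Then $j\le n$, because the first member of $Y$ has height 3. Each $d\in Y\cap L_4$ lies outside $P_4$, so Lemma 6 applies to it. Let $T_d$ be the resulting subspace $W$, so that $\dim T_d\ge M$.

For $c\in Y\cap L_3$, let $T_c$ be the intersection of the $j$ resulting subspaces $U_c$, with $T_c=V_c$ if $j=0$. By Lemma 5,
$$\dim T_c\ge\begin{cases}M-j&\text{if $c$ is light},\\ M^2-jM\ge M-j&\text{if $c$ is heavy}.\end{cases}$$
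Primes of equal height are incomparable, so all the subgroups chosen so far commute.

*Heights at least 5.* Treat the remaining members $e$ of $Y$ in order. Suppose the subgroups $T_q$ constructed so far commute and are nontrivial. Those with $q\not\prec e$ centralize $V_e$, because $q$ has height at most that of $e$.

Apply Lemma 7 to the product of those $T_q$ with $q\prec e$, taking $c$ to be the chosen sponsor of $e$. Replace each of these $T_q$ by $T_q\cap U$, and put $T_e=C_{V_e}(U)$. The enlarged family commutes, and $\dim T_e\ge c\ge M$.

*No subgroup becomes trivial.* At each step, an existing $T_q$ loses at most one dimension, plus one more if $q$ is the chosen sponsor. For $q$ of height 3, there are at most $n-j$ such steps. Its dimension therefore always remains at least
$$(M-j)-(n-j)-k=1.$$
For $q$ of greater height, the dimension starts at $M$ or more and remains at least $M-n-k=1$.

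The construction thus runs to the end. It gives an abelian subgroup with $n+1$ prime divisors, a contradiction. ∎

If no $k$-assignment exists, we delete a few primes. Put
$$\Phi(G)=|L_5|+2|L_{\ge6}|.$$

**Proposition 10.** Let $n,k\ge1$. Let $G$ be reduced with $\sigma(G)\le n$, and suppose that all its prime divisors exceed $n+k$. Then
$$\rho(G)\le3n+\Phi(G)/k.$$

*Proof.* We use induction on $\rho(G)$. By Proposition 9, we may assume that there is no $k$-assignment. Apply Hall's marriage theorem with $k$ copies of each sponsor. It gives a set $E\subseteq L_{\ge5}$ such that the set $Z$ of all sponsors of members of $E$ satisfies
$$k|Z|<|E|.$$
In particular, $E$ and $Z$ are nonempty.

Go through $\varpi(G)\setminus Z$ in the order of the original list. For each $q$, choose a minimal nontrivial subgroup $V_q^*\le V_q$ that is invariant under the subgroups already chosen. Their product $G^*$ is reduced, with prime set $\varpi(G)\setminus Z$. Its partial order $\prec^*$ is contained in $\prec$. Hence no height increases, and no prime contributes more to $\Phi(G^*)$ than to $\Phi(G)$.

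We claim that each $e\in E$ contributes strictly less. This is clear if $e\in Z$. Otherwise, consider a chain
$$q_1\prec^*\dots\prec^*q_r=e.$$
The primes $q_1,\dots,q_{r-2}$ satisfy $q_i\ll e$ in $G$. They are not in $Z$, so they are not sponsors of $e$. Their heights in $G$ are therefore distinct members of $\{1,2,4\}$, and $r\le5$. If $e\in L_5$, these heights are at most $3$, so they lie in $\{1,2\}$ and $r\le4$. This proves the claim.

Thus $\Phi(G^*)\le\Phi(G)-|E|$. By induction,
$$\rho(G)=\rho(G^*)+|Z|\le3n+\frac{\Phi(G)-|E|}{k}+\frac{|E|}{k}=3n+\frac{\Phi(G)}k .\qquad∎$$

## 5. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** For (1), we may assume $G\ne1$. Pass to a reduced subgroup by Lemma 3, and apply Proposition 9 with $k=n=\sigma(G)$.

For (2), let $G$ be solvable with $\sigma(G)=n$. Apply (1) to a Hall subgroup for the primes greater than $2n$. At most $\pi(2n)$ primes are lost, so
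$$\rho(G)\le3n+\pi(2n)\le4n.$$

For (3), take a Hall subgroup for the primes greater than $n+k$. Let $H$ be a reduced subgroup of it with the same prime divisors. Then $\Phi(H)\le2\rho(G)\le8n$, and Proposition 10 gives
$$\rho(G)\le\pi(n+k)+\rho(H)\le 3n+\pi(n+k)+8n/k.$$
Now take $k=2\lceil2\sqrt n\,\rceil$. For $n\ge2$, all primes in $(n,n+k]$ are odd, so there are at most $k/2\le2\sqrt n+1$ of them. Also $8n/k\le2\sqrt n$. This gives the last assertion for $n\ge2$, and for $n=1$ it follows from (2). ∎

**Proof of Corollary C.** The Brun–Titchmarsh inequality [10] states that $\pi(n+k)-\pi(n)\le2k/\log k$ for $k>1$. Taking $k=\lceil\sqrt{n\log n}\,\rceil$ in Theorem B(3) gives the upper estimate. The lower estimate follows from Theorem A, since $\pi(n-5)=\pi(n)+O(1)$.

Theorem A also gives $K\ge79/26$. For $n\le4$, the known values give $\rho(n)\le3n$. For $n\ge5$ we have $\pi(2n)\le6n/7$. This follows from $\pi(x)\le x/3+2$ when $n\ge11$, and for $n=5,\dots,10$ the values of $\pi(2n)$ are $4,5,6,6,7,8$. Theorem B(2) now gives $K\le27/7$. ∎

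**An application to codegrees.** The codegree of an irreducible character $\chi$ of $G$ is $|G:\ker\chi|/\chi(1)$. Let $\rho_{\rm cod}(G)$ be the number of primes dividing some codegree, and let $\sigma_{\rm cod}(G)$ be the largest number dividing a single codegree. Moretó [11] proved that $\rho_{\rm cod}(G)\le(K+\frac32)\sigma_{\rm cod}(G)$ for every finite group $G$. Hence
$$\rho_{\rm cod}(G)\le\tfrac{75}{14}\,\sigma_{\rm cod}(G),$$
which improves the constant $67/11$ of [6].

**Open questions.** We have not determined the least $n$ with $\rho(n)>3n$; it lies between $5$ and $26$. We also do not know whether $\rho(n)-3n-\pi(n)$ is bounded.

## References

1. C. Bellotti, T. M. Keller and T. S. Trudgian, *New bounds for numbers of primes in element orders of finite groups*, arXiv:2211.05837.
2. R. E. Greenwood and A. M. Gleason, *Combinatorial relations and chromatic graphs*, Canad. J. Math. 7 (1955), 1–7.
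3. A. Gruber, T. M. Keller, M. L. Lewis, K. Naughton and B. Strasser, *A characterization of the prime graphs of solvable groups*, J. Algebra 442 (2015), 397–422.
4. G. Higman, *Finite groups in which every element has prime power order*, J. London Math. Soc. 32 (1957), 335–342.
5. Z. Huang, T. M. Keller, S. Kissinger, W. Plotnick, M. Roma and Y. Yang, *A classification of prime graphs of pseudo-solvable groups*, arXiv preprint, November 2022.
6. E. Jabara and T. M. Keller, *On Huppert's ρ–σ conjecture for primes in the orders of elements*, arXiv:2610.25571 (2026).
7. T. M. Keller, *Solvable groups with a small number of prime divisors in the element orders*, J. Algebra 170 (1994), 625–648.
8. T. M. Keller, *Solvable groups with at most four prime divisors in the element orders*, J. Algebra 175 (1995), 1–23.
9. T. M. Keller, *A linear bound for ρ(n)*, J. Algebra 178 (1995), 643–652.
10. H. L. Montgomery and R. C. Vaughan, *The large sieve*, Mathematika 20 (1973), 119–134.
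11. A. Moretó, *Huppert's conjecture for character codegrees*, Math. Nachr. 294 (2021).
12. Y. Yang, *On analogues of Huppert's conjecture*, Bull. Aust. Math. Soc. 104 (2021).
13. J. Zhang, *Arithmetical conditions on element orders and group structure*, Proc. Amer. Math. Soc. 123 (1995), 39–44.
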